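\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lnlc}{\ell_{\mathrm{nlc}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Square-free polynomials and superrigidity]{Square-free polynomials, birational superrigidity and K-stability of singular Fano hypersurfaces}
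\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 32Q20 (primary), 14B05, 14M10 (secondary).}

\begin{abstract}
Liu and Zhuang proved that, for $n\ge 250$, an $n$-dimensional Fano hypersurface of index one is birationally superrigid and K-stable provided its singular points are ordinary of multiplicity at most $n-5$. We give a simpler proof, which works for $n\ge 12$. It replaces their appeal to the birational geometry of the tangent cones by one identity between logarithmic differential forms. We also recover their theorems on complete intersections and on non-ordinary singularities.
\end{abstract}

\maketitle

\section{Introduction}

Birational superrigidity is a strong form of non-rationality, and K-stability is the algebraic condition behind the existence of K\"ahler--Einstein metrics. Hypersurfaces of degree $n+1$ in $\bP^{n+1}$ are a basic test case for both. The smooth ones have both properties when $n\ge 3$, by a long line of work including \cite{IM71,dF16,Fuj19}, and Zhuang \cite{Zhu20a} found a short argument that covers smooth complete intersections of index one and large dimension.

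The next case is that of \emph{ordinary} singularities, meaning isolated ones with smooth projective tangent cone. Pukhlikov \cite{Puk02b} proved superrigidity under a generality assumption, and de Fernex \cite{dF17} proved it for multiplicities up to roughly $2\sqrt n$. Liu and Zhuang \cite[Theorem 1.2]{LZ} then obtained both properties for multiplicities up to $n-5$ when $n\ge 250$. In the same range of dimensions, Zhuang \cite{Zhu20b} extended superrigidity to multiplicity $n-2$ and K-stability to multiplicity $n$, relying on \cite{LZ} at the points of multiplicity at most $n-5$. For ordinary double points, de Fernex \cite{dF21} showed that $n\ge5$ is enough.

In this note we give a simpler proof of the theorem of Liu and Zhuang, and lower the bound on the dimension at the same time.

\begin{thm}\label{thm:main}
Let $n\ge 12$, and let $X\subseteq\bP^{n+1}$ be a hypersurface of degree $n+1$ whose singular points are all ordinary of multiplicity at most $n-5$. Then $X$ is birationally superrigid and K-stable.
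\end{thm}

The proof applies without change to complete intersections.

\begin{thm}\label{thm:ci}
Fix integers $\delta\ge-1$ and $r\ge1$, and put $c=2r+\delta$. A complete intersection $X\subseteq\bP^{n+r}$ of index one and dimension $n\ge c+2$ is birationally superrigid and K-stable if
\begin{enumerate}
\item $\dim\Sing X\le\delta$;
\item each tangent cone $V$ of $X$ is a Fano complete intersection of index at least $2c+2$ with $\dim\Sing V<c$;
\item $\sum_{k=0}^{c+2}\binom{n-c}{k}>\binom{n+r+1}{c+1}$.
\end{enumerate}
\end{thm}

The two sides of (3) are polynomials in $n$ of degrees $c+2$ and $c+1$. So (3) holds for $n\gg0$, and we obtain an effective form of \cite[Theorem 1.3]{LZ}. One further lemma gives \cite[Theorem 1.4]{LZ} as well.

\begin{thm}\label{thm:general}
Fix integers $\delta\ge-1$, $m\ge1$ and $n\ge\delta+3$, and put $d=n-\delta-2$. A hypersurface $X\subseteq\bP^{n+1}$ of degree $n+1$ is birationally superrigid and K-stable if
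\begin{enumerate}
\item $\dim\Sing X\le\delta$;
\item at each $x\in X$ we have $\mult_xX\le m$, and the singular locus of the tangent cone has codimension at least $\mult_xX$ in it;
\item $\frac{d^d}{m^m\,d!}\ge\binom{n+2}{\delta+3}$.
\end{enumerate}
\end{thm}

As in \cite{Zhu20a,LZ}, the argument has a global and a local half, linked by the following invariant.

\begin{defn}\label{defn:colength}
Let $x$ be a point of a normal Gorenstein variety $Y$. For a prime divisor $E$ over $Y$ with center $x$ and log discrepancy $A_Y(E)$, put
\[
\fa_E=\{g\in\cO_{Y,x}\mid \ord_Eg>A_Y(E)\}.
\]
We write $\lnlc(x,Y)$ for the minimum of $\dim_\bC\cO_{Y,x}/\fa_E$ over all such $E$.
\end{defn}

For klt $Y$ this is the minimal non-lc colength of \cite{Zhu20a}. The global half is the following criterion.

\begin{thm}\label{thm:criterion}
Fix integers $\delta\ge-1$ and $r\ge1$, and put $c=2r+\delta$. Let $X\subseteq\bP^{n+r}$ be a complete intersection of index one and dimension $n\ge c+2$ with $\dim\Sing X\le\delta$. Suppose that for each $x\in X$, a general linear section $Y\subseteq X$ of codimension $c$ through $x$ satisfies
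\[
\lnlc(x,Y)>\binom{n+r+1}{c+1}.
\]
Then $X$ is birationally superrigid and K-stable.
\end{thm}

This is \cite[Theorem 1.6]{LZ} with one hypothesis removed. We prove it in full by the multiplier ideal method of \cite{dF16,Zhu20a,LZ}. Our only change is that a single application of the method gives both conclusions, whereas \cite{LZ} obtains K-stability from a second linear section and a second invariant, the non-klt colength.

The main simplification is in the local half.

\begin{thm}\label{thm:local}
Let $x$ be a point of a normal Gorenstein variety $Y$ of dimension $d\ge2$. If the tangent cone of $Y$ at $x$ is a smooth Fano variety of index $s$, then
\[
\lnlc(x,Y)\ge\sum_{k=0}^{s}\binom dk .
\]
\end{thm}

The corresponding estimate in \cite{LZ} is $\lnlc(x,Y)\ge\binom{d-1}{s}$, for complete intersection singularities and $d\gg0$. It is proved by degenerating $Y$ and an ideal to the affine tangent cone, and then applying the conditional birational superrigidity of Fano complete intersections of higher index, a theorem of Stibitz and Zhuang \cite[Theorem A.2]{Zhu20a}. That theorem is the reason for the large dimensions in \cite{LZ}.

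We use neither the degeneration nor that theorem. Given $E$, we read off functions $x_1,\dots,x_d$ from a chart of the blowup of $x$, and show that $\fa_E$ contains no nonzero linear combination of the square-free monomials of degree at most $s$ in them. The proof amounts to taking the determinant of a triangular matrix. Apart from Grothendieck's theorem on factoriality, the results quoted for Theorems \ref{thm:main} and \ref{thm:ci} are the tools that \cite{Zhu20a} already uses for smooth varieties.

Several earlier ideas lie behind Theorem \ref{thm:local}. At a smooth point, Zhuang \cite[\S3]{Zhu20a} counts square-free monomials after degenerating to a monomial ideal as in \cite{dFEM04}. The estimate in \cite{LZ} also ends by exhibiting a space of polynomials that meets the ideal trivially. Comparing a singularity with $\bA^d$ at the cost of a Jacobian factor is the method of \cite{dFM15,dF17}. Finally, square-free polynomials are known to have mild singularities \cite{BMW,Sar}, and Lemma \ref{lem:dlog} is an explicit form of their log canonicity.

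The results we quote are stated in \S\ref{sec:prelim}. In \S\ref{sec:ordinary} we prove Theorems \ref{thm:criterion} and \ref{thm:local}, and deduce Theorems \ref{thm:ci} and \ref{thm:main}. Theorem \ref{thm:general} is treated in \S\ref{sec:general}, on which nothing else depends.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$, and our terminology for singularities of pairs follows \cite{KM98}. For a prime divisor $E$ over $X$ and a $\bQ$-Cartier $\bQ$-divisor $\Delta$, we put $A_{X,\Delta}(E)=A_X(E)-\ord_E\Delta$. The hyperplane class is denoted by $H$. A normal variety $V\subseteq\bP^N$ has \emph{index} $s$ if $-K_V\sim sH$.

The \emph{tangent cone} of $X$ at $x$ is the scheme-theoretic exceptional divisor $V$ of the blowup of $x$, with its natural projective embedding. The hyperplanes through $x$ induce a base point free system on the blowup. Hence the tangent cone of a general linear section through $x$ is a general linear section of $V$ of the same codimension.

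\subsection{Singularities of pairs}

Let $X$ be normal and Gorenstein, and let $\Delta$ be an effective $\bQ$-Cartier $\bQ$-divisor. We use two general theorems.

\emph{Inversion of adjunction} \cite{Kaw07}. Let $S$ be a normal Cartier divisor not contained in the support of $\Delta$. If $(S,\Delta|_S)$ is lc at $x\in S$, then so is $(X,S+\Delta)$. The same holds with a power of an ideal in place of $\Delta$.

\emph{Nadel vanishing} \cite[Theorem 9.4.17]{Laz04}. The multiplier ideal $\cJ(X,\Delta)\subseteq\cO_X$ consists locally of the functions $g$ with $\ord_Eg>\ord_E\Delta-A_X(E)$ for all $E$. It is trivial wherever $(X,\Delta)$ is klt. If $X$ is projective, $L$ is Cartier and $L-K_X-\Delta$ is ample, then $H^1(X,\cJ(X,\Delta)\otimes\cO_X(L))=0$.

At smooth points, singularities are controlled by multiplicities.

\begin{lem}\label{lem:smooth}
Let $y$ be a smooth point of a variety $X$.
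\begin{enumerate}
\item If $D$ is an effective $\bQ$-divisor with $\mult_yD\le1$, then $(X,D)$ is canonical and lc near $y$.
\item Let $\cM$ be a linear system with base ideal $\fb$. If $D_1,D_2\in\cM$ have no common component and $\mult_y(D_1\cap D_2)\le q^2$, then $(X,\fb^{2/q})$ is lc near $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[3.14.1]{Kol97}. For surfaces, (2) is Corti's inequality; see \cite[Theorem 3.1]{Cor00} or \cite[Theorem 0.1]{dFEM04}. In higher dimension, restrict to a general surface section through $y$, which preserves the multiplicity, and apply inversion of adjunction.
\end{proof}

The multiplicities are bounded in turn by a theorem of Pukhlikov \cite[Proposition 5]{Puk02a}, extended to complete intersections by Suzuki.

\begin{lem}\label{lem:mult}
Let $X\subseteq\bP^{n+r}$ be a complete intersection of dimension $n\ge2r+\delta+2$ with $\dim\Sing X\le\delta$. Let $k\in\{1,2\}$, and let $D_1,\dots,D_k\in|qH|$ intersect properly. Then outside a closed set of dimension at most $kr+\delta$, the variety $X$ is smooth and $\mult_y(D_1\cap\dots\cap D_k)\le q^k$.
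\end{lem}

\begin{proof}
By \cite[Proposition 2.1]{Suz17}, the closed set where the multiplicity exceeds $q^k$ contains no closed subvariety of dimension at least $kr$ that avoids $\Sing X$. Its section by $\delta+1$ general hyperplanes avoids $\Sing X$, so the set has dimension at most $kr+\delta$.
\end{proof}

\subsection{Birational superrigidity}

A terminal $\bQ$-factorial Fano variety of Picard number one is \emph{birationally superrigid} if every birational map from it to a Mori fiber space is an isomorphism. We check this by the Noether--Fano criterion.

\begin{thm}[{see \cite[Theorem 1.26]{CS08}}]\label{thm:NF}
A terminal Fano variety $X$ with $\Cl(X)=\bZ K_X$ is birationally superrigid if $(X,\frac1q\cM)$ is canonical for every $q\ge1$ and every linear system $\cM\subseteq|-qK_X|$ without fixed components.
\end{thm}

\subsection{K-stability}

K-stability enters only through the following general result of Stibitz and Zhuang, which we quote in the form given in \cite[Theorem 1.4]{Zhu20a}.

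\begin{thm}[{\cite[Theorem 1.2]{SZ19}}]\label{thm:SZ}
A birationally superrigid Fano variety $X$ is K-stable if $(X,\frac12D)$ is klt for every effective $\bQ$-divisor $D\sim_\bQ-K_X$.
\end{thm}

\section{Hypersurfaces with ordinary singularities}\label{sec:ordinary}

We first deal with the global half. Let $X$ be as in Theorem \ref{thm:criterion}. The affine cone over $X$ is a complete intersection whose singular locus has codimension at least $n-\delta\ge4$. It is therefore factorial \cite[XI, Corollaire 3.14]{SGA2}, and so $\Cl(X)=\bZ H$.

\begin{lem}\label{lem:global}
Let $X$ be as in Theorem \ref{thm:criterion}. Let $\Delta\sim_\bQ\lambda H$ be an effective $\bQ$-divisor with $\lambda\le1$, such that $(X,2\Delta)$ is lc outside a closed set of dimension at most $c$. Then
\[
A_{X,\Delta}(E)\ge c-k
\]
for every prime divisor $E$ over $X$ whose center has dimension $k$.
\end{lem}

\begin{proof}
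Fix $x\in X$. Let $H_1,\dots,H_c$ be general hyperplane sections through $x$, and put $Y=H_1\cap\dots\cap H_c$ and $\Delta_Y=\Delta|_Y$. By Bertini's theorem, $Y$ is smooth and $(Y,2\Delta_Y)$ is lc outside a finite set $T$. Each partial intersection of the $H_i$, including $Y$, is a complete intersection that is smooth in codimension one, hence normal. By adjunction, $K_Y\sim(c-1)H$.

We claim that $(Y,\Delta_Y)$ is lc at $x$. If not, then $\ord_F\Delta_Y>A_Y(F)$ for some divisor $F$ over $Y$ whose center contains $x$. This center lies in $T$, so it equals $x$. Choose a rational number $0<t<2$ with $t\ord_F\Delta_Y>2A_Y(F)$, and let $\cJ=\cJ(Y,t\Delta_Y)$. Every $g\in\cJ_x$ satisfies
\[
\ord_Fg>t\ord_F\Delta_Y-A_Y(F)>A_Y(F),
\]
so $\cJ_x\subseteq\fa_F$. Since $t<2$, the sheaf $\cO_Y/\cJ$ is supported on $T$, and
\[
(c+1)H-K_Y-t\Delta_Y\sim_\bQ(2-t\lambda)H
\]
is ample. By Nadel vanishing, $H^0(Y,\cO_Y(c+1))$ surjects onto $H^0(Y,\cO_Y/\cJ)$. As $Y$ is a complete intersection in $\bP^{n+r-c}$, this gives
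\[
\lnlc(x,Y)\le h^0(Y,\cO_Y/\cJ)\le h^0(Y,\cO_Y(c+1))\le\binom{n+r+1}{c+1}.
\]
This contradicts the hypothesis on $X$ and proves the claim.

Applying inversion of adjunction $c$ times, we find that $(X,\Delta+\sum H_i)$ is lc at $x$. So every $E$ with center $x$ satisfies $A_{X,\Delta}(E)\ge\sum\ord_EH_i\ge c$. As $x$ was arbitrary, this settles the case $k=0$.

If $k>0$, realize $E$ on a log resolution of $(X,\Delta)$, and take a component of a general fiber of $E$ over its center. It is smooth of codimension $k+1$ in the resolution, and lies on no other exceptional or boundary divisor. Blowing it up yields a divisor whose center on $X$ is a point and whose log discrepancy is $A_{X,\Delta}(E)+k$. Now apply the case $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:global} with $\Delta=0$, every $E$ with center in $\Sing X$ has $A_X(E)\ge c-\delta\ge2$. So $X$ is terminal.

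Let $\cM\subseteq|qH|$ be a linear system without fixed components, and let $\fb$ be its base ideal. By Lemmas \ref{lem:mult} and \ref{lem:smooth}(2), the pair $(X,\fb^{2/q})$ is lc outside a closed set $Z$ of dimension at most $c$. Now choose general $D_1,D_2\in\cM$ and put $\Delta=\frac1{2q}(D_1+D_2)\sim_\bQ H$. Since $\frac1q\le1$, Bertini's theorem on a log resolution of $\fb$ shows that $(X,2\Delta)$ is lc outside $Z$.

Let $E$ be an exceptional divisor over $X$. If its center has dimension less than $c$, then $A_{X,\Delta}(E)\ge1$ by Lemma \ref{lem:global}. Otherwise the center has dimension greater than $r+\delta$. By Lemma \ref{lem:mult} it then contains a smooth point $y$ of $X$ with $\mult_y\Delta\le1$, and $A_{X,\Delta}(E)\ge1$ by Lemma \ref{lem:smooth}(1). Since $\ord_E\Delta\ge\frac1q\ord_E\fb$, the pair $(X,\frac1q\cM)$ is canonical. Hence $X$ is birationally superrigid by Theorem \ref{thm:NF}.

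Finally, let $D\sim_\bQ H$ be effective. By Lemmas \ref{lem:mult} and \ref{lem:smooth}(1), the pair $(X,D)$ is lc outside a closed set $Z'$ of dimension at most $r+\delta<c$. Thus $(X,\frac12D)$ is klt outside $Z'$. By Lemma \ref{lem:global} with $\Delta=\frac12D$, every divisor with center in $Z'$ has log discrepancy at least $1$ for this pair. So $(X,\frac12D)$ is klt, and $X$ is K-stable by Theorem \ref{thm:SZ}.
\end{proof}

We turn to the local half. Following \cite{BMW}, we call a polynomial \emph{square-free} if it has degree at most one in each variable.

\begin{lem}\label{lem:dlog}
Let $x_1,\dots,x_d$ be algebraically independent rational functions on a variety $Y$ of dimension $d$, and let $g\in\bC[x_1,\dots,x_d]$ be a nonzero square-free polynomial of degree $k$. Then for some $k$-element subset $I\subseteq\{1,\dots,d\}$, the form
\[
\eta=\frac{\rd x_1\wedge\dots\wedge\rd x_d}{g\prod_{i\notin I}x_i}
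\]
satisfies $\ord_E\eta\ge-1$ for every prime divisor $E$ over $Y$.
\end{lem}

\begin{proof}
After renumbering the variables and scaling $g$, we may assume that $x_1\cdots x_k$ occurs in $g$ with coefficient $1$. Take $I=\{1,\dots,k\}$. Put $g_0=g$ and $g_i=\partial g_{i-1}/\partial x_i$ for $1\le i\le k$. Then $g_k=1$, so no $g_i$ is zero. Since $g$ is square-free, $g_i$ does not involve $x_1,\dots,x_i$. Hence the Jacobian matrix of $(g_0,\dots,g_{k-1},x_{k+1},\dots,x_d)$ is triangular, with diagonal entries $g_1,\dots,g_k,1,\dots,1$. It follows that
\[
\frac{\rd g_0}{g_0}\wedge\dots\wedge\frac{\rd g_{k-1}}{g_{k-1}}\wedge\frac{\rd x_{k+1}}{x_{k+1}}\wedge\dots\wedge\frac{\rd x_d}{x_d}
=\frac{g_1\cdots g_k}{g_0\cdots g_{k-1}}\cdot\frac{\rd x_1\wedge\dots\wedge\rd x_d}{x_{k+1}\cdots x_d}=\eta .
\]
Let $z$ be a local equation of $E$ at its generic point. Each factor on the left is an integer multiple of $\rd z/z$ plus a form that is regular there. So their wedge product has at most a simple pole along $E$.
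\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\pi\colon\tY\to Y$ be the blowup of $x$. Its exceptional divisor $V$ is smooth and Cartier, so $\tY$ is smooth along $V$. Since $V|_V\sim-H$ and $K_V\sim-sH$, adjunction gives
\[
K_{\tY}=\pi^*K_Y+(s-1)V.
\]

Let $E$ be a prime divisor over $Y$ with center $x$, and pick a closed point $p\in V$ in the center of $E$ on $\tY$. Choose $x_1\in\fm_x$ generating $\fm_x\cO_{\tY,p}$, so that $x_1$ is a local equation of $V$. The ratios $h/x_1$ with $h\in\fm_x$ are regular at $p$, and they include the affine coordinates of the projective embedding of $V$. We can therefore choose $x_2,\dots,x_d\in\fm_x$ such that the differentials of the functions $u_i=x_i/x_1$, $2\le i\le d$, form a basis of $T_p^*V$. Then $\rd x_1\wedge\rd u_2\wedge\dots\wedge\rd u_d$ generates $\omega_{\tY}$ at $p$. In particular the $x_i$ are algebraically independent, and
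\[
\omega=x_1^{s-1}\,\rd x_1\wedge\rd u_2\wedge\dots\wedge\rd u_d=x_1^{s-d}\,\rd x_1\wedge\dots\wedge\rd x_d
\]
generates $\pi^*\omega_Y$ at $p$. Hence $A_Y(E)=\ord_E\omega+1$.

Let $g$ be a nonzero square-free polynomial of degree $k\le s$ in $x_1,\dots,x_d$, and take $I$ and $\eta$ from Lemma \ref{lem:dlog}. Then
\[
\frac{\omega}{g}=\Bigl(x_1^{s-k}\prod_{i\notin I}\frac{x_i}{x_1}\Bigr)\,\eta .
\]
The function in parentheses is regular at $p$, so it has nonnegative order along $E$. Thus $\ord_E(\omega/g)\ge-1$, which says that $\ord_Eg\le A_Y(E)$, that is, $g\notin\fa_E$. So the $\sum_{k=0}^s\binom dk$ square-free monomials of degree at most $s$ are linearly independent in $\cO_{Y,x}/\fa_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
Let $Y$ be a general linear section of codimension $c$ through a point $x\in X$. It is a normal complete intersection of dimension $n-c\ge2$. By (2), Bertini's theorem and adjunction, its tangent cone at $x$ is a smooth Fano complete intersection of index at least $c+2$. Theorem \ref{thm:local} and (3) give $\lnlc(x,Y)>\binom{n+r+1}{c+1}$, so Theorem \ref{thm:criterion} applies.
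\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:ci} with $r=1$, $\delta=0$ and $c=2$. At a point of multiplicity $m\le n-5$, the tangent cone is a smooth hypersurface of degree $m$ in $\bP^n$. Its index is $n+1-m\ge6$, so (2) holds. Put $d=n-2\ge10$. Since
\[
\binom{n+2}{3}=\binom d3+4\binom d2+6d+4,
\]
condition (3) reads $\binom d4>3\binom d2+5d+3$. This is true because
\[
\binom d4=\frac{(d-2)(d-3)}{12}\binom d2\ge\frac{14}3\binom d2\ge3\binom d2+\frac{15}2d. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

When the tangent cone is singular we need a different local estimate. The one below is obtained in \cite[\S5]{LZ} from adjunction and semicontinuity for local volumes, together with the K-stability of smooth hypersurfaces of index one. We derive it instead from the inequality
\begin{equation}\label{eq:dFEM}
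\dim_\bC\cO_{\bA^d,0}/\fb\ge\frac{d^d}{d!\,\lct(\fb)^d}
\end{equation}
for $\fm_0$-primary ideals $\fb$ \cite[Theorem 1.1]{dFEM04}. The first step is a degeneration to a product, as in \cite[\S4]{LZ} and \cite{dF21}.

\begin{lem}\label{lem:general}
Let $x$ be a point of multiplicity $e\le d$ on a normal hypersurface $Y\subseteq\bA^{d+1}$. If the singular locus of the tangent cone has codimension at least $e$ in it, then
\[
\lnlc(x,Y)>\frac{d^d}{e^e\,d!}.
\]
\end{lem}

\begin{proof}
Let $\fa=\fa_E$ be as in Definition \ref{defn:colength}, so that $(Y,\fa)$ is not lc at $x$. Choose general linear coordinates $y_0,\dots,y_d$ centered at $x$. Let $\varphi(y_0,\dots,y_e)$ be the degree $e$ part of the equation of $Y$, with the remaining variables set to zero. By Bertini's theorem, $\varphi$ defines a smooth hypersurface in $\bP^e$.

Give weight $1$ to $y_0,\dots,y_e$ and weight $2$ to the other variables. Rescaling by these weights degenerates $Y$ to $Y_0=(\varphi=0)\subseteq\bA^{d+1}$. The flat limit of $\fa$ is an ideal $\fa_0\subseteq\cO_{Y_0}$ of the same colength, trivial away from the origin. The variety $Y_0$ is klt: it is smooth if $e=1$, and otherwise it is the product of $\bA^{d-e}$ with the cone over a smooth Fano hypersurface. The pair $(Y_0,\fa_0)$ is not lc, since otherwise inversion of adjunction on the total space would make $(Y,\fa)$ lc at $x$. So there is a divisor $F$ over $Y_0$, centered at the origin, with $\ord_F\fa_0>A_{Y_0}(F)$.

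Put $\mu=\min_{0\le i\le e}\ord_Fy_i$, attained by $y_j$ say. The residues along $F$ of $y_0/y_j,\dots,y_e/y_j$ define a point of $\bP^e$ over the field $\bC(F)$, at which some partial derivative of $\varphi$ is nonzero. After renumbering, we may thus assume that $\varphi_0=\partial\varphi/\partial y_0$ has order exactly $(e-1)\mu$ along $F$.

The projection $(y_1,\dots,y_d)\colon Y_0\to\bA^d$ is then generically \'etale. So $\ord_F$ restricts to $a\cdot\ord_G$ for some prime divisor $G$ over $\bA^d$ and some integer $a>0$. As $\omega_{Y_0}$ is generated by $\rd y_1\wedge\dots\wedge\rd y_d/\varphi_0$, the ramification formula gives
\[
aA_{\bA^d}(G)=\ord_F(\rd y_1\wedge\dots\wedge\rd y_d)+1=A_{Y_0}(F)+(e-1)\mu .
\]
Let $\fb=\fa_0\cap\bC[y_1,\dots,y_d]$, whose colength is at most that of $\fa$, and let $B=\frac{e-1}{e}\operatorname{div}(y_1\cdots y_e)$. Then $a\ord_G\fb>A_{Y_0}(F)$ and $a\ord_GB\ge(e-1)\mu$. Hence $(\bA^d,B;\fb)$ is not lc.

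Let $\sigma\colon\bA^d\to\bA^d$ raise the first $e$ coordinates to the $e$-th power. It is finite and flat of degree $e^e$, and $\sigma^*(K_{\bA^d}+B)=K_{\bA^d}$. So the pullback of $\fb$ has log canonical threshold less than $1$ by \cite[Proposition 5.20]{KM98}, and its colength is $e^e$ times that of $\fb$. Applying \eqref{eq:dFEM} to this pullback gives $e^e\dim_\bC\cO_{Y,x}/\fa>d^d/d!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Condition (3) forces $m<d$, so $d\ge2$. Let $Y$ be a general linear section of codimension $\delta+2$ through a point $x\in X$. It is a normal hypersurface of dimension $d$. Its multiplicity at $x$ is $e=\mult_xX\le m$, and by Bertini's theorem its tangent cone satisfies the hypothesis of Lemma \ref{lem:general}. Therefore
\[
\lnlc(x,Y)>\frac{d^d}{m^m\,d!}\ge\binom{n+2}{\delta+3},
\]
and we conclude by Theorem \ref{thm:criterion} with $r=1$.
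\end{proof}

\end{document}
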